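\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem*{maintheo}{Main Theorem}
\newtheorem*{theo}{Theorem}
\newtheorem*{conje}{Conjecture}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fS}{\mathfrak{S}}
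\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}

\title{Distinction of all irreducible representations\\ for the pairs of Prasad and Takloo-Bighash}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an inner form of a general linear group over a non archimedean local field, and let $H$ be the centralizer in $G$ of a quadratic extension. We give a necessary and sufficient condition for an arbitrary irreducible representation of $G$ to be distinguished by a character of $H$. The condition is an explicit system of linear equations, which depends only on the multisegment of the representation and on one sign for each cuspidal line. It comes from a presentation of the Schwartz space of $G/H$ by generators and relations over the graded Hecke algebra. As applications, we describe the effect of the Zelevinsky involution on distinction and we classify the distinguished proper ladders.
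\end{abstract}

\section*{Introduction}

Throughout, $F$ is a non archimedean local field of characteristic different from $2$, $E/F$ is a quadratic field extension with quadratic character $\eta$, and $D$ is a central division $F$-algebra of degree $d$. Put $G_n=GL(n,D)$. When $nd$ is even, $E$ embeds in the algebra of $n\times n$ matrices over $D$, and we write $H=H_n$ for its centralizer in $G_n$. Fix a character $\mu$ of $E^\times$ and let $\tilde\mu=\mu\circ\Nrd_E$ be the corresponding character of $H_n$. A representation $\pi$ of $G_n$ is \emph{distinguished} if $\Hom_{H_n}(\pi,\tilde\mu)\neq0$. By convention this space is zero when $nd$ is odd.

For discrete series, the following answer is expected.

\begin{conje}[\cite{PTB}, Conjecture 1]
Let $nd$ be even. An essentially square integrable representation of $G_n$ with Langlands parameter $\phi$ is distinguished if and only if $\phi$ is symplectic with similitude factor $\mu_{|F^\times}$ and
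$$\epsilon(\tfrac12,\phi\otimes\Ind_E^F\mu^{-1})=(-1)^n\,\eta(-1)^{nd/2}\mu(-1)^{nd/2}.$$
\end{conje}

Chommaux \cite{Cho} proved this for Steinberg representations. For $\mu=1$, in characteristic zero and odd residual characteristic, it follows from the work of Xue \cite{Xue}, S\'echerre \cite{Sec} and Suzuki--Xue \cite{SX}. Further cases with $\mu\ne1$ are treated in \cite{CM,XY}. For $\mu=1$, Broussous and Matringe \cite{BM} proved multiplicity one, and Suzuki \cite{Suz} classified the distinguished standard modules, hence the generic representations, in terms of discrete series.

These results do not tell which irreducible representations are distinguished, because an equivariant linear form on a standard module need not factor through its Langlands quotient. The two conditions of the conjecture do not tell it either (Remark \ref{example}). We give here a criterion which applies to every irreducible representation, for all $F$, $D$, $E$ and $\mu$.

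\paragraph{}Put $\pi^*=\pi^\vee\otimes(\mu\circ\Nrd_F)$, and call $\pi$ \emph{self-dual} if $\pi^*\simeq\pi$. For an irreducible cuspidal representation $\rho$ of $G_r$, let $\nu_\rho$ be the positive power of $|\Nrd_F|$ such that $\rho\times\rho\nu_\rho$ is reducible. A \emph{line} is a set $\{\rho\nu_\rho^a\,;\,a\in\Z\}$. Mackey theory reduces our problem to representations whose cuspidal support lies in one line stable under $*$ (Proposition \ref{reduction}). Such a \emph{self-dual line} can be written
$$\{\rho\nu_\rho^a\,;\,a\in\Lambda\},\qquad \rho^*\simeq\rho,\qquad \Lambda=\Z\ \text{ or }\ \Lambda=\tfrac12+\Z .$$
Let $\St_N(\rho)$ be the essentially square integrable representation whose segment has length $N$ and center $\rho$. We define the \emph{type} of the line as follows.
\begin{itemize}
\item If $\Lambda=\Z$, the type is $0$ when $\rho$ is distinguished, and $+$ otherwise.
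\item If $\Lambda=\frac12+\Z$, the type is $-$ when $\St_2(\rho)$ is distinguished, and $+$ otherwise.
\end{itemize}

The graded Hecke algebra $\HH_N$ is generated by the symmetric group $\fS_N$, with simple reflections $s_i$, and by $A=\C[x_1,\dots,x_N]$, subject to
$$x_{i+1}s_i-s_ix_i=1,\qquad x_js_i=s_ix_j\quad(j\neq i,i+1).$$
To an irreducible representation $\pi$ of $G_{Nr}$ supported in our line corresponds the simple $\HH_N$-module $L(\pi)$ with the same multisegment. Its weights are the tuples $(a_i)$ such that $\bigotimes_i\rho\nu_\rho^{a_i}$ occurs in the normalized Jacquet module of $\pi$, with the same multiplicities.

Put $k=\lfloor N/2\rfloor$. Let $\varpi\in\fS_N$ reverse the three middle letters if $N\geq3$ is odd, and the four middle letters if $N\geq4$ is even. We consider the following system of equations for a vector $v$ in an $\HH_N$-module. In all types we require
\begin{equation}\tag{E1}
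(x_i+x_{N+1-i})v=0\quad(1\le i\le N),\qquad s_iv=s_{N-i}v\quad(1\le i<k).
\end{equation}
In type $\varepsilon=\pm$ we add
\begin{equation}\tag{E2}
s_kv=\varepsilon v\quad\text{if $N$ is even},\qquad v=0\quad\text{if $N$ is odd}.
\end{equation}
In type $0$ we add instead
\begin{align}
(s_k-s_{k+1})(1-\varpi)v&=0&&\text{if $N\geq3$ is odd},\tag{E3}\\
(1+s_k)(x_{k+1}-x_k)v&=0&&\text{if $N$ is even},\tag{E4}\\
(1+s_{k-1})(1-s_k)(1+\varpi)v&=0&&\text{if $N\geq4$ is even}.\tag{E5}
\end{align}
Let $U_N$ be the $\HH_N$-module with one generator $v$ and these relations.

\begin{maintheo}
Let $\pi$ be an irreducible representation of $G_{Nr}$ supported in a self-dual line. Then $\Hom_H(\pi,\tilde\mu)$ is isomorphic to the space of solutions $v\in L(\pi)$ of the system attached to the type of the line. More generally, for all $j\geq0$,
$$\Ext^j_H(\pi,\tilde\mu)\simeq\Ext^j_{\HH_N}(U_N,L(\pi)).$$
\end{maintheo}

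Thus $F$, $D$, $E$, $\mu$ and $\rho$ matter only through the type, and distinction transfers between any two lines with the same $\Lambda$ and the same type. Here are two more consequences.

\begin{theo}
Let $\pi$ be irreducible and supported in a self-dual line.
\begin{enumerate}
\item If $\Lambda=\Z$, then $\pi$ is distinguished if and only if its Zelevinsky dual is. If $\Lambda=\frac12+\Z$, the Zelevinsky involution exchanges the distinguished multisegments of types $+$ and $-$.
\item If $\pi$ is a proper ladder with $p$ segments, then it is distinguished if and only if it is self-dual and $p$ is even in type $+$, odd in types $-$ and $0$.
\end{enumerate}
\end{theo}

The result has two limits. In general the criterion is a finite problem of linear algebra, not a closed combinatorial rule. Also, we do not prove the conjecture for $\rho$ and $\St_2(\rho)$. The Main Theorem does not depend on it, but the description of the type by root numbers does. That description is given in Section \ref{types}, and it is unconditional in the cases where the conjecture is known.

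\paragraph{}As in \cite{Cho}, our starting point is the set of orbits of a parabolic subgroup on $G/H$. We apply Mackey theory to the whole Schwartz space $\ind_H^G\tilde\mu$, and the Hecke algebra then records how the orbits are glued together. Viewing a model as a Hecke module follows Chan and Savin \cite{CS}, who treated the Gelfand--Graev representation. Shtotland \cite{Sht} has described the Iwahori fixed functions on symmetric spaces in terms of Iwahori orbits. Our functional equations are algebraic counterparts of those of intertwining periods \cite{Mat,SX,MOY}, and the role of the open orbit is suggested by the asymptotics of \cite{SV}. For other symmetric pairs, ladders were studied in \cite{Gur,Mat,MOS,Yang}.

Section 1 recalls the tools. Section 2 describes the Jacquet modules of the Schwartz space. In Section 3 we find a generator which satisfies the equations, and we show that there are no other relations. Sections 4 and 5 contain the applications.

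\paragraph{Notation}
Representations are smooth and complex, and $\ind$ is compact induction. Parabolic induction $i_P$ and the Jacquet functor $r_P$ are normalized, and standard parabolic subgroups are upper triangular. We put
$$\cS_n=\ind_{H_n}^{G_n}\tilde\mu,\qquad \cR_n=\ind_{G_n}^{G_n\times G_n}(\mu\circ\Nrd_F),$$
with $G_n$ embedded diagonally, $\cS_0=\C$, and $\cS_n=0$ if $nd$ is odd. The longest element of $\fS_N$ is $w_0$, and $\leq$ is the Bruhat order.

\section{General results}

\begin{prop}\label{Frob}
For $\pi$ irreducible, $\Ext^j_{H_n}(\pi,\tilde\mu)\simeq\Ext^j_{G_n}(\cS_n,\pi^*)$.
\end{prop}
\begin{proof}
By duality and Frobenius reciprocity, the right hand side is $\Ext^j_{H_n}((\pi^*)^\vee,\tilde\mu^{-1})$. Since $\Nrd_F=N_{E/F}\circ\Nrd_E$ on $H_n$, this equals $\Ext^j_{H_n}(\pi,\bar\mu\circ\Nrd_E)$, where $\bar\mu$ is the Galois conjugate of $\mu$. By the Skolem--Noether theorem, some element of $G_n$ normalizes $E$ and acts on it non trivially. Conjugating by it replaces $\bar\mu$ with $\mu$.
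\end{proof}

Let $\rho$ be an irreducible cuspidal representation of $G_r$. By \cite{Hei,Roc}, the Bernstein block of $G_{Nr}$ with inertial support $\rho^{\otimes N}$ is equivalent to the category of modules over an affine Hecke algebra of type $GL_N$, with a parameter $q_\rho>1$. The corresponding blocks of the standard Levi subgroups are described by its parabolic subalgebras, compatibly with tensor products. Jacquet functors correspond to restriction. By second adjointness, induction from lower triangular parabolic subgroups corresponds to extension of scalars. We normalize the Bernstein generators $X_i$ so that $\rho\nu_\rho^a$ corresponds to $X=q_\rho^a$.

Let $\fc$ be an $\fS_N$-orbit in $\mathbb{R}^N$. Write $\hat A=\prod_{a\in\fc}\C[[x_1-a_1,\dots,x_N-a_N]]$ and $\hat\HH_N$ for the completions of $A$ and $\HH_N$ at the central character $\fc$. By \cite[Theorem 9.3]{Lus}, the substitution $X_i=q_\rho^{x_i}$ extends to an isomorphism of the completed affine Hecke algebra with $\hat\HH_N$, which respects parabolic subalgebras. The completed center is flat over the center. So projecting to the block and tensoring with the completed center gives the following.

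\begin{prop}\label{Hecke}
There is an exact functor $V\mapsto V_\fc$ from representations of $G_{Nr}$ to $\hat\HH_N$-modules, and likewise for the standard Levi subgroups containing $G_r^N$ and the parabolic subalgebras. These functors are compatible with Jacquet functors and induction as above. If $\pi$ is irreducible with cuspidal support $\{\rho\nu_\rho^{a_i}\}$, where $(a_i)\in\fc$, then $\pi_\fc=L(\pi)$ and $\Ext^j_{G_{Nr}}(V,\pi)\simeq\Ext^j_{\hat\HH_N}(V_\fc,L(\pi))$.
\end{prop}

A simple $\HH_N$-module is determined by its weights with their multiplicities \cite[Theorem 5.3.1]{Kle}. Put
$$t_i=x_{i+1}-x_i,\qquad \varphi_i=t_is_i-1=1-s_it_i .$$
The $\varphi_i$ satisfy the braid relations, and for $f\in\hat A$ one has
\begin{equation}\label{basic}
t_is_i+s_it_i=2,\qquad \varphi_if=s_i(f)\varphi_i,\qquad \varphi_i^2=1-t_i^2 .
\end{equation}

\paragraph{}We also need some combinatorics of involutions, which goes back to \cite{RS}. The identity counts as an involution. We say that $s=s_i$ is an \emph{ascent} of an involution $w\in\fS_N$ if $w(i)<w(i+1)$. The ascent is \emph{real} if $w$ fixes $i$ and $i+1$, and then we put $w^s=ws$. Otherwise it is \emph{complex}, and we put $w^s=sws$. In both cases $w^s>w$.

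\emph{Words} are defined recursively. The empty sequence is the word for $w_0$. If $s_i$ is an ascent of $w$, then a word for $w^{s_i}$ followed by $i$ is a word for $w$. Note that if $s_i$ is not an ascent of an involution $y$, then a word for $y$ followed by $i$ is again a word. The next result is \cite[Theorems 1.2 and 4.1]{HH}, applied to the twisted involution $w_0w$.

\begin{prop}\label{words}
Any two words for $w$ are connected by braid moves and by the following moves, performed at the beginning of the word:
\begin{align*}
(i)&\leftrightarrow(N-i)&&\text{for }1\le i<k,\\
(k,k+1)&\leftrightarrow(k+1,k)&&\text{for $N$ odd},\\
(k,k+1,k-1,k)&\leftrightarrow(k,k+1,k,k-1)&&\text{for $N$ even}.
\end{align*}
\end{prop}

In particular all words for $w$ have the same length, which we call the \emph{depth} of $w$.

\section{The Jacquet modules of the Schwartz space}

\subsection{The orbits of $P$ on $G/H$}

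Write $E=F(\sqrt\Delta)$ and $V=D^n$. We identify $G_n/H_n$ with $X=\{J\in\operatorname{End}_D(V)\,;\,J^2=\Delta\}$. Then $\cS_n$ is the space of compactly supported sections of an equivariant line bundle on $X$. For $Y\subset X$ locally closed, let $\cS(Y)$ be the space of such sections over $Y$.

Let $P$ be the stabilizer of a standard flag $(V_a)$, with Levi factor $M$. To $J\in X$ attach the symmetric matrix $(n_{ij})$ defined by
$$\dim_D(V_a\cap JV_b)=\sum_{i\le a,\ j\le b}n_{ij}.$$
Its entries are non negative and its row sums are the sizes of the blocks of $M$. By \cite[Sections 2.2 and 3.2]{Cho}, the fiber $Y$ over such a matrix is one $P$-orbit if all $n_{ii}d$ are even, and is empty otherwise. Let $P'\subset P$ be the standard parabolic subgroup with Levi factor $M'=\prod G_{n_{ij}}$, in lexicographic order.

\begin{prop}\label{Mackey}
With $\cR_{n_{ij}}$ placed on $G_{n_{ij}}\times G_{n_{ji}}$, we have
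$$r_P\,\cS(Y)\simeq i_{P'\cap M}^M\Big(\bigotimes_i\cS_{n_{ii}}\otimes\bigotimes_{i<j}\cR_{n_{ij}}\Big).$$
\end{prop}
\begin{proof}
This is the geometric lemma \cite[Theorem 5.2]{BZ}; see also \cite{Off,BM}. We check the characters involved. Let $V=\bigoplus V_{ij}$ be the decomposition defined by $M'$, and choose $J\in Y$ with $JV_{ij}=V_{ji}$. The stabilizer $P_J$ has Levi factor $M'_J=\prod_iH_{n_{ii}}\times\prod_{i<j}G_{n_{ij}}$. Its image in $M$ is the product of $M'_J$ with the unipotent radical of $P'\cap M$. On $G_{n_{ij}}$ the character $\tilde\mu$ is $\mu\circ\Nrd_F$, because reduced norms are invariant under extension of scalars. It remains to show that $\delta_{P_J}=\delta_{P'}^{1/2}$ on $M'_J$, and it is enough to do so on its split center.

The Lie algebra of the unipotent radical of $P'$ is the sum of the spaces $\Hom_D(V_{i'j'},V_{ij})$ with $(i,j)$ before $(i',j')$. If $j>j'$, conjugation by $J$ identifies this term with the dual of $\Hom_D(V_{ji},V_{j'i'})$, which is a term of the same kind. So these terms together contribute trivially to $\delta_{P'}$. The sum of the other terms is stable under conjugation by $J$, and its fixed part is the Lie algebra of the unipotent radical of $P_J$. By the Skolem--Noether theorem, some $g\in M'$ anticommutes with $J$. Multiplication by $g$ exchanges the eigenspaces for $1$ and $-1$ in this sum, and it commutes with the split center. This gives the equality.
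\end{proof}

\subsection{Reduction to one line}

Fix a cuspidal representation $\rho$ of $G_r$ and an orbit $\fc$ as in Section 1. Put
$$\cM=(\cS_{Nr})_\fc .$$
Take $P$ of type $(r,\dots,r)$. For $Y$ locally closed and $P$-stable, put $\cM(Y)=(r_P\cS(Y))_\fc$, so that $\cM(X)=\cM$ as $\hat A$-modules. A properly induced representation has no cuspidal component. By Proposition \ref{Mackey}, an orbit can therefore contribute only if its matrix is $r$ times the matrix of an involution $w\in\fS_N$.

We denote this contribution by $\cM_w$ and call it a \emph{layer}. It is obtained from a tensor product with one factor $\cS_r$ for each fixed point of $w$, and one factor $\cR_r$ for each transposition. These factors are as follows.
\begin{itemize}
\item As $\cS_r$ has a central character, its cuspidal part is semisimple. So its completion at $a$ is a vector space on which $x$ acts by $a$. It is non zero if and only if $(\rho\nu_\rho^a)^*$ is distinguished.
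\item The representation $\cR_r$ is a twist of the regular representation, and $\Hom(\cR_r,\tau_1\otimes\tau_2)=\Hom(\tau_1^*,\tau_2)$ for $\tau_1,\tau_2$ of finite length. So its completion at $(a,b)$ is $\C[[x_1-a,x_2-b]]/(x_1+x_2-a-b)$ if $(\rho\nu_\rho^a)^*\simeq\rho\nu_\rho^b$, and it is zero otherwise.
\end{itemize}

\begin{lem}\label{cusp}
A distinguished cuspidal representation is self-dual.
\end{lem}
\begin{proof}
Suppose that $\rho^*$ is distinguished and $\rho^*\not\simeq\rho$. Take $N=2$ and $\fc=\{(0,0)\}$. Then $\cM$ equals the layer of the identity, so it is non zero and killed by $t_1$. This contradicts $t_1s_1+s_1t_1=2$.
\end{proof}

Any irreducible representation is a product $\pi_1\times\dots\times\pi_m$, where $\pi_j$ is irreducible and supported in $Z_j\cup Z_j^*$ for a line $Z_j$, and the sets $Z_j\cup Z_j^*$ are disjoint.

\begin{prop}\label{reduction}
\begin{enumerate}
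\item With this notation, $\dim\Hom_H(\pi_1\times\dots\times\pi_m,\tilde\mu)=\prod_j\dim\Hom_H(\pi_j,\tilde\mu)$.
\item Let $Z\neq Z^*$ be lines, and let $\sigma$ and $\tau$ be irreducible and supported in $Z$ and $Z^*$ respectively. Then $\Hom_H(\sigma\times\tau,\tilde\mu)$ has dimension one if $\tau\simeq\sigma^*$, and is zero otherwise.
\end{enumerate}
\end{prop}
\begin{proof}
By Proposition \ref{Frob}, the space in (1) is $\Hom_M(r_P\cS_n,\bigotimes\pi_j^*)$ for the parabolic subgroup $P$ defining the product. We may localize $r_P\cS_n$ over the Bernstein center of $M$, at the cuspidal support of $\bigotimes\pi_j^*$. The representation $\cR_l$ is supported on pairs of cuspidal supports of the form $(\mathfrak d,\mathfrak d^*)$. So every orbit with some $n_{ij}>0$, $i\neq j$, disappears. What remains is $\bigotimes\cS_{n_{jj}}$, and (1) follows.

By Lemma \ref{cusp}, all layers vanish at a non empty cuspidal support contained in $Z$ or in $Z^*$. Hence the localization of $\cS_l$ at such a support is zero. In case (2), only an orbit with $n_{11}=n_{22}=0$ can therefore survive, and it contributes $\Hom(\cR_{n_{12}},\sigma^*\otimes\tau^*)=\Hom(\sigma,\tau^*)$.
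\end{proof}

\subsection{Gluing the layers}

From now on $\rho^*\simeq\rho$ and $\fc\subset\Lambda^N$, with $\Lambda=\Z$ or $\frac12+\Z$. For an involution $w$, let $I_w\subset A$ be the ideal generated by the $x_i+x_{w(i)}$. Let $T_w\subset\C^N$ be the linear subspace it defines, and put $\cO_w=\hat A/I_w\hat A$. This ring is a product of power series rings, indexed by $\fc\cap T_w$. The subspace $T_w$ determines $w$.

By the description above and Lemma \ref{cusp}, the layer $\cM_w$ is a free $\cO_w$-module of rank $m^{f}$. Here $f$ is the number of fixed points of $w$, and $m$ is the multiplicity of $\rho$ in $\cS_r$.

The inequalities
\begin{equation}\label{rank}
\dim_D(V_a\cap JV_b)\le r\cdot\#\{i\le a\,;\,w(i)\le b\}\qquad(1\le a,b\le N)
\end{equation}
define an open $P$-stable subset of $X$. The matrix attached to an involution $y$ satisfies them if and only if $y\geq w$. We write $\cM_{\ge w}\subset\cM$ for the submodule attached to this open set. By exactness, the submodule attached to an open set depends only on the layers it contains. For a set $\cU$ of involutions which is closed upwards, put $\cM_\cU=\sum_{y\in\cU}\cM_{\geq y}$. If $w$ is minimal in $\cU$, then $\cM_\cU/\cM_{\cU\setminus\{w\}}=\cM_w$. In particular $\cM_{w_0}$ is a submodule of $\cM$.

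\begin{lem}\label{pure}
Every associated prime of the $\hat A$-module $\cM$ is a minimal prime over $I_w\hat A$ for some $w$ conjugate to $w_0$. In particular, a polynomial which vanishes identically on none of these $T_w$ acts injectively on $\cM$.
\end{lem}
\begin{proof}
Let $\fp$ be a prime which is the annihilator of some $e\in\cM$. It is associated to a layer, so it is minimal over $I_w\hat A$ for some involution $w$. Suppose that $w$ has two fixed points.

Since $T_w$ is a linear subspace, $1-t_i^2\notin\fp$. By \eqref{basic}, the annihilator of $\varphi_ie$ is then $s_i(\fp)$. So the set of associated primes is stable under $\fS_N$, and we may assume that $w$ fixes $1$ and $2$. Then $s_1(\fp)=\fp$ and $t_1\in\fp$. It follows that $\fp s_1e\subset\hat Ae$, so $\fp^2s_1e=0$, and that $t_1s_1e=2e$.

Let $\Gamma\subset\cM$ be the submodule of elements killed by a power of $\fp$. The prime $\fp$ is associated to no layer other than $\cM_w$. Hence $\Gamma_\fp$ embeds in $(\cM_w)_\fp$, and is killed by $\fp$. But $s_1e\in\Gamma$, and $t_1s_1e=2e$ is not zero in $\Gamma_\fp$. This contradiction shows that $w$ has at most one fixed point.
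\end{proof}

Put
$$c(x)=2\varepsilon x-1\ \text{ in type }\varepsilon=\pm,\qquad c(x)=2x+1\ \text{ in type }0 .$$

\begin{lem}\label{rankone}
If $\Lambda=\Z$, then $m\leq1$. Let $N=2$, $\fc=\{(a,-a),(-a,a)\}$ and $x=x_2$. Then $\cM$ is free of rank one over $\cO_{w_0}$. Let $e$ be a basis, and put $v=e$ in types $\pm$ and $v=xe$ in type $0$. Then $v$ generates $\cM$ over $\hat\HH_2$, and $\varphi_1v=u\,c(x)v$ for a unit $u$ of $\cO_{w_0}$, with $u(0)=1$ if $a=0$.
\end{lem}
\begin{proof}
If $a\neq0$, then $\cM=\cM_{w_0}$. If $a=0$, then $\cM/\cM_{w_0}$ has dimension $m^2$ and is killed by $x$. By Lemma \ref{pure}, multiplication by $x$ embeds $\cM$ in $\cM_{w_0}\simeq\C[[x]]$. Hence $\cM$ is free of rank one and $m\le1$.

Write $\varphi_1e=b(x)e$. By \eqref{basic},
$$b(x)b(-x)=1-4x^2,\qquad 2x\,s_1e=(b(x)+1)e .$$
So $b$ is a unit if $a\ne\pm\frac12$, and $b(0)=-1$ if $a=0$. In type $0$ we have $\varphi_1v=-b(x)v$ and $s_1v=e-xs_1e$. Thus the submodule generated by $v$ contains $x\cM$ and $e$. This proves the lemma when $a\neq\pm\frac12$.

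If $a=\pm\frac12$, then $b$ has a simple zero at $\theta/2$ for one sign $\theta$, and it does not vanish at $-\theta/2$. There are two simple modules with central character $\fc$. They are the characters $L_\pm$ on which $s_1=\pm1$, $x=\pm\frac12$ and $\varphi_1=0$, and $L_-=L(\St_2(\rho))$. An $\hat A$-linear surjection $\cM\to L_\pm$ is $\hat\HH_2$-linear if and only if it kills $\varphi_1\cM=b\cM$, that is, if and only if $b(\pm\frac12)=0$. By Proposition \ref{Frob}, $\theta$ is the type of the line. So $b/c$ is a unit.
\end{proof}

Consequently $\cM_w\simeq\cO_w$ for all $w$ in type $0$. In types $\pm$ we have $\cM_w\simeq\cO_w$ if $w$ has no fixed point, and $\cM_w=0$ otherwise.

\begin{prop}\label{step}
Let $s=s_i$ be an ascent of $w$. Put $w'=w^s$ and $\cU=\{y\geq w\}\setminus\{w,w'\}$. Then $\cM_{\ge w}$ and $\cM_\cU$ are stable under $s$, and $\cQ=\cM_{\ge w}/\cM_\cU$ lies in an exact sequence of $\hat A$-modules
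$$0\to\cM_{w'}\to\cQ\to\cM_w\to0 .$$
Let $e$ generate $\cM_{w'}$ over $\hat A$.
\begin{enumerate}
\item The image of $se$ generates $\cM_w$.
\item If $s$ is real, then $\varphi_ie=u\,c(x_{i+1})e$ in $\cQ$, where $u$ is a unit of $\cO_{w'}$ equal to $1$ on the hyperplane $x_{i+1}=0$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $P_s\supset P$ be obtained by omitting $V_i$ from the flag. The inequalities \eqref{rank} with $a,b\neq i$ define a $P_s$-stable open set. Since $w$ is minimal in $\langle s\rangle w\langle s\rangle$, they still select the involutions $y\ge w$. The locus $Y$ where they are all equalities is closed in this open set. It is a fiber as in Proposition \ref{Mackey} for $P_s$, and it selects $w$ and $w'$. This proves the first assertions, with $\cQ=(r_{P_s}\cS(Y))_\fc$.

Suppose that $s$ is complex. By Proposition \ref{Mackey}, $\cQ$ is induced from $\cM_w$ through an upper triangular parabolic subgroup. Equivalently, it is induced from the twist ${}^s\cM_w$ through the lower triangular one. So $\cQ=(\hat A\oplus s\hat A)\otimes_{\hat A}{}^s\cM_w$. The submodules $1\otimes{}^s\cM_w$ and $\cM_{w'}$ are both killed by $I_{w'}$. Their quotients are free over $\cO_w$, so they contain no non zero element killed by $I_{w'}$. Hence the two submodules are equal, and $\cQ=\cM_{w'}+s\cM_{w'}$. This gives (1).

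Suppose that $s$ is real and $\cQ\neq0$. Then $r_{P_s}\cS(Y)$ is the tensor product of $\cS_{2r}$ with factors $\cS_r$ and $\cR_r$. So $\cQ$ is obtained from the modules of Lemma \ref{rankone} by extending scalars in the other variables, and it is free of rank one over $\cO_{w'}$. Its quotient $\cM_w$ is zero in types $\pm$ and is $\cO_{w'}/(x_{i+1})$ in type $0$. Hence $\cM_{w'}$ is $\cQ$ or $x_{i+1}\cQ$ accordingly. Both assertions now follow from Lemma \ref{rankone} for one generator $e$. Replacing $e$ with $fe$ multiplies $u$ by $s(f)/f$, which equals $1$ on the hyperplane.
\end{proof}

\section{Case of a self-dual line}

In types $\pm$ with $N$ odd, both $\cM$ and $U_N$ are zero. We exclude this case from now on. We write $T=T_{w_0}$ and $\cO=\cO_{w_0}$, and for $N\geq2$ we put $x=x_{N+1-k}$.

\subsection{Functional equations}

\begin{prop}\label{FE}
There is a generator $v$ of the $\cO$-module $\cM_{w_0}$ such that
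\begin{align}
\varphi_iv&=-\varphi_{N-i}v&&\text{for }1\le i<k,\label{FE1}\\
\varphi_kv&=c(x)v&&\text{if $N$ is even},\label{FE2}\\
\varphi_k\varphi_{k+1}\varphi_kv&=-(1-x^2)c(x)v&&\text{if $N\geq3$ is odd}.\label{FE3}
\end{align}
\end{prop}
\begin{proof}
Let $v$ be any generator. We first prove the equations up to units, and then we remove the units.

\emph{Equation \eqref{FE1}.} Let $w=s_iw_0s_i=s_{N-i}w_0s_{N-i}$. The only involutions $y\geq w$ are $w$ and $w_0$. By Proposition \ref{step}, each of $s_iv$ and $s_{N-i}v$ generates $\cM_w$. So
$$s_iv=u\,s_{N-i}v+bv$$
with $u,b\in\hat A$ and $u$ invertible in $\cO_w$. We have $t_i=t_{N-i}$ on $T$. By \eqref{basic}, the element $t_i+t_{N-i}$ therefore sends both $s_iv$ and $s_{N-i}v$ to $2v$. Hence $1=u+t_ib$ in $\cO$, and $u=1$ on the hyperplane $t_i=0$ of $T$.

Since $t_i=-t_{N-i}$ on $T_w$, the element $\varphi_iv+u\varphi_{N-i}v$ lies in $\cM_{w_0}$. It is killed by $I_w$, so it is zero. Thus $\varphi_iv=-u\varphi_{N-i}v$.

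\emph{Equation \eqref{FE2}.} Proposition \ref{step}, applied to $w=w_0s_k$, gives $\varphi_kv=u\,c(x)v$, where $u$ is a unit equal to $1$ on $x=0$.

\emph{Equation \eqref{FE3}.} Apply Proposition \ref{step} to $w=w_0\varpi$ and $s=s_{k+1}$. Then $w'=s_kw_0s_k$ and $\cU=\{s_{k+1}w_0s_{k+1},w_0\}$. The image $e$ of $s_kv$ in $\cQ$ generates $\cM_{w'}$, and the image of $\varphi_kv$ is $t_ke=-x_{k+2}e$. Since $\varphi_{k+1}$ anticommutes with $x_{k+2}$ on $\cQ$, the element
$$\big(\varphi_{k+1}+u\,c(x_{k+2})\big)\varphi_kv$$
lies in $\cM_\cU$. It is killed by $I_{w'}$, so it is zero. Applying $\varphi_k$, we get
$$\varphi_k\varphi_{k+1}\varphi_kv=-s_k(u)(1-x^2)c(x)v,$$
and $s_k(u)$ is a unit of $\cO$ equal to $1$ on $x=0$.

\emph{Removing the units.} The centralizer $W$ of $w_0$ acts on $T$ as the Weyl group of type $B_k$. Its simple reflections are $r_i=s_is_{N-i}$, with roots $\alpha_i=t_i$, for $i<k$, together with $r_k=s_k$ or $s_ks_{k+1}s_k$, with root $\alpha_k=x$.

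Let $\Omega$ be the set of symmetric polynomials which do not vanish identically on $T$. By Lemma \ref{pure}, $\cM$ embeds in $\Omega^{-1}\cM$. By \eqref{basic}, the operators $\sigma(s_i)=(t_i-1)^{-1}\varphi_i$ define a semilinear action $\sigma$ of $\fS_N$ on $\Omega^{-1}\cM$. The elements killed by $I_{w_0}$ form the submodule $\Omega^{-1}\cM_{w_0}$. It is stable under $W$, and it is a vector space over the field $\C(T)$.

The equations we want are equivalent to $\sigma(r_j)v=g_j(\alpha_j)v$ for $1\le j\le k$, where
$$g_i(t)=\frac{t+1}{t-1}\quad(i<k),\qquad g_k(t)=\frac{c(t)}{2t-1}\quad(N\text{ even}),\qquad g_k(t)=\frac{(t+1)\,c(t)}{(t-1)(2t-1)}\quad(N\text{ odd}).$$
What we have proved is that $\sigma(r_j)v=u_jg_j(\alpha_j)v$, for units $u_j\in\cO$ equal to $1$ on $\alpha_j=0$.

In each case $g_j(t)g_j(-t)=1$, so $g_j(t)=p_j(-t)/p_j(t)$ for a rational function $p_j$. We take the same $p_i$ for all $i<k$. Let $\Pi=\prod_{\alpha>0}p_\alpha(\alpha)\in\C(T)^\times$, where $p_\alpha=p_k$ for short roots and $p_\alpha=p_1$ for long roots. Then $r_j(\Pi)/\Pi=g_j(\alpha_j)$.

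The semilinear action $\sigma'=\Pi\sigma\Pi^{-1}$ of $W$ thus satisfies $\sigma'(r_j)v=u_jv$. So it preserves $\cM_{w_0}$, and we need a generator invariant under it. Let $a\in\fc\cap T$. The stabilizer of $a$ in $W$ is generated by reflections. Every reflection is conjugate to some $r_j$, and $r_j$ acts trivially on the fiber of $\cM_{w_0}$ at each point it fixes. So the stabilizer of $a$ acts trivially on the fiber at $a$. Averaging over $W$ the component of $v$ at $a$ therefore gives an invariant element which is a generator at every point of $Wa$. As $W$ is transitive on $\fc\cap T$, this element generates $\cM_{w_0}$.
\end{proof}

\subsection{The relations}

\begin{prop}\label{relations}
The vector $v$ of Proposition \ref{FE} satisfies the system attached to the type of the line.
\end{prop}
\begin{proof}
We use Lemma \ref{pure} to cancel polynomials. The ideal $I_{w_0}$ kills $v$. For $i<k$, equation \eqref{FE1} gives
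$$t_it_{N-i}(s_i-s_{N-i})v=(t_i+t_{N-i})\varphi_iv+(t_{N-i}-t_i)v=0 .$$
This proves (E1). For $N$ even, \eqref{FE2} reads $t_ks_kv=\varepsilon t_kv$ in type $\varepsilon$, and $-s_kt_kv=t_kv$ in type $0$. This proves (E2) and (E4).

\emph{Equation} (E3). Rename the middle letters $1,2,3$, so that $x=x_3$. Expanding $\varphi_i=1-s_it_i$ gives
$$\varphi_1\varphi_2\varphi_1v=\big(1+x^2-2(s_1+s_2)x+2(s_1s_2+s_2s_1)x^2-2\varpi x^3\big)v .$$
The element $\beta=s_1-s_2$ lies in the two-sided ideal of $\C[\fS_3]$ attached to the two dimensional representation. In that representation $s_1+s_2=-\varpi$ and $s_1s_2+s_2s_1=-1$. Multiplying \eqref{FE3} by $\beta$, we obtain
$$\beta(1+2\varpi x)(1-x^2)v=-\beta(1+2x)(1-x^2)v .$$
On $v$, the element $1-x^2$ acts as $1-\frac12(x_1^2+x_2^2+x_3^2)$, which commutes with $\fS_3$ and can be cancelled. So $\beta\big(1+(1+\varpi)x\big)v=0$. Now multiply by $1+\varpi$ and use $(1+\varpi)\beta=\beta(1-\varpi)$. The result is $\beta(1-\varpi)v=0$.

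\emph{Equation} (E5). Rename the middle letters $1,2,3,4$, and put $v'=x_3x_4v$. By (E1) and (E4), we have $s_1v'=s_3v'$ and $s_2v'=-v'$. As $\varpi=(s_2s_1s_3)^2$, it follows that $\varpi v'=v'$. So $v'$ is fixed by the normal Klein subgroup $K$ of $\fS_4$. Moreover $x_3x_4v'=x_1x_2x_3x_4v$, and $x_1x_2x_3x_4$ commutes with $\fS_4$ and can be cancelled. It is therefore enough to show that $s_1z=-z$, where
$$z=(1+\varpi)(s_2-1)x_3x_4v'=(1+\varpi)x_4v' .$$
Let $\xi=(14)+(24)+(34)$. The defining relations give $x_4=(14)x_1(14)+\xi$, hence $\varpi x_4=x_1\varpi+\varpi\xi$. Since $(x_1+x_4)v'=0$, we get
$$z=\varpi\xi v'=\big((12)+(13)+(14)\big)v' .$$
The group $\fS_4$ acts on $\C[\fS_4]v'$ through $\fS_4/K\simeq\fS_3$, and this last sum maps to the sum of the three transpositions. That sum kills the two dimensional representation. The vector $v'$ has no invariant component, because $s_2v'=-v'$. So $\fS_4$ acts on $z$ by the sign character.
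\end{proof}

Next we bound $U_N$ from above. Put $I'_w=A$ if the type is $\pm$ and $w$ has a fixed point, and $I'_w=I_w$ otherwise. Thus $\cM_w\simeq\hat A/I'_w\hat A$ in all cases. For each $w$ choose a word $(i_1,\dots,i_l)$, and put $e_w=s_{i_l}\cdots s_{i_1}v\in U_N$.

\begin{prop}\label{bound}
The $e_w$ generate $U_N$ over $A$. Moreover $I'_we_w\subset\sum_yAe_y$, where $y$ runs over the involutions of smaller depth than $w$.
\end{prop}
\begin{proof}
Filter $\HH_N$ by the length in $\fS_N$, with $A$ in degree zero, and give $U_N$ the quotient filtration. In the graded algebra, the images $\partial_i$ of the $s_i$ satisfy the braid relations, as well as $\partial_i^2=0$ and $\partial_if=s_i(f)\partial_i$.

\emph{The element $\bar e_w=\partial_{i_l}\cdots\partial_{i_1}v$ of $\operatorname{gr}U_N$ does not depend on the word.} We check the moves of Proposition \ref{words}. The first one follows from (E1). The second is the leading term of (E3), since $(s_k-s_{k+1})\varpi=s_{k+1}s_k-s_ks_{k+1}$. In types $\pm$, both sides of the third move give zero, because $\partial_kv=0$.

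For the third move in type $0$, rename the middle letters as before, and let $z=(s_2-1)(1+\varpi)v$. We have $\varpi v=\varpi s_1s_3v=s_2s_1s_3s_2v$. Hence
\begin{align*}
z&=(s_2-1+s_1s_3s_2-s_2s_1s_3s_2)v,\\
s_2s_1z&=(s_2s_1s_2-s_2s_1+s_2s_3s_2-s_1s_2s_3s_2)v .
\end{align*}
By (E5), both $s_1$ and $s_2$ act on $z$ by $-1$, so these two expressions are equal. Their leading terms give $\partial_2\partial_1\partial_3\partial_2v=\partial_1\partial_2\partial_3\partial_2v$, as required.

\emph{The $\bar e_w$ generate $\operatorname{gr}U_N$ over $A$.} If $s_i$ is an ascent of $w$, then $\bar e_w=\partial_i\bar e_{w^{s_i}}$, so $\partial_i\bar e_w=0$. If it is not, then $\partial_i\bar e_w$ is another $\bar e_y$.

\emph{The ideal $I'_w$ kills $\bar e_w$.} We use induction on the depth. The case $w=w_0$ is (E1). If $w$ has a complex ascent $s$, then $I'_w=s(I'_{w^s})$, and we are done. So assume that all ascents of $w\neq w_0$ are real. For each ascent $s$, the ideal $I'_{ws}$ is stable under $s$, so it kills $\bar e_w$. If there are two ascents $s\neq s'$, then $I'_{ws}+I'_{ws'}=I'_w$, and we are done again.

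If $s_j$ is the only ascent, then $w$ fixes $j$ and $j+1$, and it decreases on $[1,j]$ and on $[j+1,N]$. This forces $N=2j$ and $w=w_0s_k$. Then $\bar e_w=\partial_kv$ is zero in types $\pm$ by (E2). In type $0$ it is killed by $t_k$, by (E4), and $I_w=I_{w_0}+(t_k)$.
\end{proof}

\subsection{Distinguished representations}

\begin{thm}\label{presentation}
For every orbit $\fc\subset\Lambda^N$, the $\hat\HH_N$-module $(\cS_{Nr})_\fc$ is isomorphic to $\hat U_N=\hat\HH_N\otimes_{\HH_N}U_N$.
\end{thm}
\begin{proof}
By Proposition \ref{relations}, there is a map $\Phi:\hat U_N\to\cM$ which sends $v$ to a generator of $\cM_{w_0}$. By Proposition \ref{step} and induction on the depth, $\Phi(e_w)$ lies in $\cM_{\ge w}$ and generates the layer $\cM_w$. So $\Phi$ is surjective.

By Proposition \ref{bound} and descending induction on the depth, every element of $\hat U_N$ can be written $\sum f_we_w$, where each $f_w\in\hat A$ is either zero or outside $I'_w\hat A$. Suppose that the element is not zero. Let $\cU$ be the upward closure of $\{y\,;\,f_y\ne0\}$, and let $w$ be minimal in $\cU$. The image of the element lies in $\cM_\cU$. Its class in $\cM_w\simeq\hat A/I'_w\hat A$ is $f_w$ times a generator, so it is not zero. Hence $\Phi$ is injective.
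\end{proof}

\begin{proof}[Proof of the Main Theorem]
Propositions \ref{Frob} and \ref{Hecke}, Theorem \ref{presentation} and the flatness of completion give
$$\Ext^j_H(\pi,\tilde\mu)\simeq\Ext^j_{\HH_N}(U_N,L(\pi^*)).$$
Let $\iota$ be the automorphism of $\HH_N$ defined by $\iota(x_i)=-x_{N+1-i}$ and $\iota(s_i)=s_{N-i}$. Passing from $\pi$ to $\pi^*$ reverses the weights and changes their signs. So $L(\pi^*)$ is the twist of $L(\pi)$ by $\iota$.

It remains to see that $\iota$ preserves our system. This is clear for (E1)--(E4). In (E5) it replaces $s_{k-1}$ with $s_{k+1}$. By (E1), the vector $(1-s_k)(1+\varpi)v$ is fixed by the Klein group, so $s_{k-1}$ and $s_{k+1}$ agree on it. Thus $U_N$ is isomorphic to its twist by $\iota$, and we may replace $L(\pi^*)$ with $L(\pi)$. Finally, $\Hom_{\HH_N}(U_N,L(\pi))$ is by definition the space of solutions.
\end{proof}

\section{The Zelevinsky involution and ladders}

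We write $\pi^t$ and $\mathfrak m^t$ for the Zelevinsky duals of a representation and of a multisegment.

\begin{thm}\label{Zel}
On a self-dual line with $\Lambda=\Z$, an irreducible representation $\pi$ is distinguished if and only if $\pi^t$ is. For $\Lambda=\frac12+\Z$, a multisegment $\mathfrak m$ gives a distinguished representation on a line of type $+$ if and only if $\mathfrak m^t$ does on a line of type $-$.
\end{thm}
\begin{proof}
Let $\kappa$ be the automorphism of $\HH_N$ with $\kappa(x_i)=-x_i$ and $\kappa(s_i)=-s_i$. The Zelevinsky involution reverses the weights, so $L(\pi^t)$ is the twist of $L(\pi)$ by $\kappa\iota$. Since $\kappa$ exchanges the systems of types $+$ and $-$, the second assertion follows.

Let $\Lambda=\Z$. Then $c(-x)/c(x)$ is a unit at every integer, and it equals $1$ at $0$. So the proof of Proposition \ref{FE} works equally with $c(-x)$ in place of $c(x)$. As $\kappa$ fixes the $\varphi_i$, the generator obtained in this way satisfies \eqref{FE1}--\eqref{FE3} in the twist of $\cM$ by $\kappa$. The proofs of Proposition \ref{relations} and Theorem \ref{presentation} then identify this twist with the completion of $U_N$ at $-\fc$. So twisting a simple module by $\kappa$ does not change the dimension of the space of solutions.
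\end{proof}

A \emph{proper ladder} is the Langlands quotient attached to segments $[a_j,b_j]$, $1\le j\le p$, such that $a_j<a_{j+1}\le b_j+1$ and $b_j<b_{j+1}$ for $j<p$.

\begin{thm}\label{ladder}
A proper ladder $\pi$ with $p$ segments, supported in a self-dual line, is distinguished if and only if $\pi^*\simeq\pi$ and $p$ is even in type $+$, odd in types $-$ and $0$.
\end{thm}
\begin{proof}
Consider the connected skew shape with $p$ columns whose contents are the given segments. We order its boxes by the product order. The module $L(\pi)$ has a basis $e_R$ indexed by the standard tableaux $R$ of this shape \cite{Ram,KL}. The element $x_i$ acts on $e_R$ by the content of the box numbered $i$, and
$$s_ie_R=t^{-1}e_R+\sqrt{1-t^{-2}}\;e_{s_iR},$$
where $t$ is the eigenvalue of $t_i$ on $e_R$.

Let $v=\sum v_Re_R\neq0$. A tableau of connected shape is determined by its sequence of contents. So the first half of (E1) forces the shape to have a central symmetry $b\mapsto\bar b$ which negates contents, and this means that $\pi^*\simeq\pi$. It also says that only \emph{symmetric} tableaux occur, in which $i$ and $N+1-i$ lie in opposite boxes. The second half of (E1) then says that $v_R$ depends only on the set $B$ of boxes numbered $1,\dots,k$.

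Suppose that the box $b$ numbered $k$ is not comparable with $\bar b$. Exchanging them gives another symmetric tableau $R'$. On the span of $e_R$ and $e_{R'}$, each of the equations (E2), (E4) and \eqref{FE3} says that $v_{R'}=\lambda v_R$, with $\lambda\neq0$ depending only on the content of $b$. On this span \eqref{FE3} implies (E3), by the computation in Proposition \ref{relations}.

All these conditions are met by $v_R=\prod_{b\in B}g(b)$, for a suitable non vanishing function $g$ of the content. For $N$ even they also force all the $v_R$ to vanish as soon as one does. Indeed, two sets $B$ and $B'$ are connected by such exchanges: one repeatedly exchanges a maximal box of $B\setminus B'$.

It remains to examine the center of the shape. As the shape is connected, there are four cases. In each of them some symmetric tableau has its middle entries in the central boxes. To find it, take for $B$ the boxes lying above a line through the center which is close to the antidiagonal.
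\begin{itemize}
\item The center is a box. Then $\Lambda=\Z$, and $p$ and $N$ are odd. There is no solution in type $+$. In type $0$, if $b$ and $\bar b$ are comparable, then the three middle boxes form a row or a column, and (E3) holds on $e_R$. So there is a solution.
\item The center is a vertical domino. Then $\Lambda=\frac12+\Z$ and $p$ is odd. We have $s_ke_R=-e_R$ when $k$ and $k+1$ fill the domino. So there is a solution exactly in type $-$.
\item The center is a horizontal domino. Then $\Lambda=\frac12+\Z$ and $p$ is even. In the same way, there is a solution exactly in type $+$.
\item The center is a $2\times2$ square. Then $\Lambda=\Z$ and $p$ is even. The boxes $b$ and $\bar b$ are never comparable, so there is a solution in type $+$. In type $0$, fix the entries outside the square, with the four middle entries inside it. The two resulting tableaux span the two dimensional representation of $\fS_4$, on which $\varpi=1$. Let $v'$ be the component of $v$ there. By (E5), $(1-s_k)v'$ transforms by the sign character, so it is zero. By (E4), $2v'=t_k(s_k-1)v'=0$. So there is no solution.\qedhere
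\end{itemize}
\end{proof}

\section{The conjecture of Prasad and Takloo-Bighash}\label{types}

Take $p=1$ in Theorem \ref{ladder}, with $\rho$ self-dual. For $N$ odd, $\St_N(\rho)$ is distinguished if and only if $\rho$ is. For $N$ even, it is distinguished if and only if $\St_2(\rho)$ is. In particular, the theorem of \cite{Cho} for all $n$ follows from its cases $n\leq2$.

We now express the types in terms of Langlands parameters. The parameter of $\rho$ is $\phi\otimes Sp(l)$, where $\phi$ is an irreducible representation of the Weil group and $Sp(l)$ is the irreducible representation of $SL(2,\C)$ of dimension $l$. As $\rho$ is self-dual, $\phi$ preserves a non degenerate bilinear form with similitude factor $\mu_{|F^\times}$. This form is symmetric or alternating.

\begin{prop}\label{signs}
Suppose that the conjecture holds for $\rho$ (if $rd$ is even) and for $\St_2(\rho)$.
\begin{enumerate}
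\item The line with $\Lambda=\Z$ has type $0$ if and only if $rd$ is even and $\phi\otimes Sp(l)$ satisfies the two conditions of the conjecture.
\item The line with $\Lambda=\frac12+\Z$ has type $-$ if and only if the form on $\phi$ is symmetric and $\phi$ does not occur in $\Ind_E^F\mu$.
\end{enumerate}
\end{prop}
\begin{proof}
The first assertion is the definition. The parameter of $\St_2(\rho)$ is $\phi\otimes Sp(2l)$. It is symplectic with the required similitude factor if and only if the form on $\phi$ is symmetric. The representation $\Theta=\phi\otimes\Ind_E^F\mu^{-1}$ is isomorphic to its contragredient. Writing $\Theta^I$ for its inertia invariants, we get
$$\epsilon(\tfrac12,\Theta\otimes Sp(2l))=\epsilon(\tfrac12,\Theta)^{2l}\det(-\mathrm{Frob}\,|\,\Theta^I)^{2l-1}=\big(\eta(-1)\mu(-1)\big)^{rd}(-1)^h,$$
where $h$ is the multiplicity of the trivial representation in $\Theta$. We have $h=1$ if $\phi$ occurs in $\Ind_E^F\mu$, and $h=0$ otherwise. Since $n=2r$, the second condition of the conjecture says that $h=0$.
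\end{proof}

If $\mu=1$ and $F$ has characteristic zero and odd residual characteristic, the hypothesis holds for every $\rho$ \cite{Xue,Sec,SX}. By twisting, the same is true when $\mu$ factors through $N_{E/F}$. In these cases Proposition \ref{reduction}, Proposition \ref{signs} and the Main Theorem decide the distinction of every irreducible representation of $G_n$ from its Langlands parameter alone.

For arbitrary $F$ and $\mu$, the hypothesis holds by \cite{Cho} when $\rho=\chi\circ\Nrd_F$ is a character of $D^\times$, with $\chi^2=\mu_{|F^\times}$. The line with $\Lambda=\Z$ then has type $0$ exactly when $d$ is even and $\mu=\chi\circ N_{E/F}$. The line with $\Lambda=\frac12+\Z$ has type $+$ exactly when $\mu=\chi\circ N_{E/F}$. This covers all representations with an Iwahori fixed vector.

\begin{rem}\label{example}
Consider the ladder with segments $[-1,0]$ and $[0,1]$. Its parameter has the form $\phi'\oplus(\phi'^\vee\otimes\mu_{|F^\times})$ and $n=4r$ is even, so it satisfies both conditions of the conjecture on every line. By Theorem \ref{ladder}, it is distinguished in type $+$ but not in type $0$. The equation which excludes it is \textup{(E5)}.
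\end{rem}

\end{document}
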